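\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hdivide={2.5cm,,2.5cm},vdivide={3.5cm,,2.8cm}]{geometry}

\newcommand{\UD}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\STEP}[1]{\smallskip\noindent\textbf{Step~#1.}~}
\let\le=\leqslant
\let\ge=\geqslant

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the existence of Becker extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
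By a theorem of P.\,Gumenyuk, for each $q\in(0,1/3)$ there is $k_0(q)<1$ such that
every normalized univalent function in the unit disk with a $q$-quasiconformal
extension to~$\C$ also has a $k_0(q)$-quasiconformal extension given by Becker's
construction via Loewner chains. We give a short proof of this theorem, with the
explicit constant $k_0(q)=\sqrt{1-K^{-6}}$, where $K:=(1+3q)/(1-3q)$. The required
chain is the classical Ahlfors\,--\,Weill chain, built at a suitable base point and
then composed with automorphisms of the disk.
\end{abstract}

\maketitle

\section{Introduction}
Loewner chains are a standard source of quasiconformal (q.c.)\ extensions of
univalent functions in the unit disk~$\UD$. The link was found by
J.\,Becker~\cite{Be72,Be76}: if the Herglotz function of a chain stays in a compact
part of the right half-plane, then the boundary values of the chain fit together
into a q.c.\ extension of its initial element. Such extensions are called Becker
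extensions; see Sect.\,\ref{SS_Becker} for the definitions.

Let $\clS$ be the class of univalent functions $f:\UD\to\C$ with $f(0)=0$ and
$f'(0)=1$. For $q\in(0,1)$, let $\clS_q$ consist of those $f\in\clS$ that extend to
a $q$-q.c.\ map $F:\C\to\C$, i.e.\ to a q.c.\ map with
$|\bar\partial F|\le q|\partial F|$ a.e. A function in $\clS_q$ need not have a
Becker extension with the same bound~$q$, see \cite[Theorem~3]{GP}. Gumenyuk and
Hotta \cite[Sect.\,5]{GH} asked whether a larger bound always suffices.

\medskip
\noindent\textbf{Problem.} Determine the supremum $k_*$ of those $q\in(0,1)$ for
which all functions in $\clS_q$ have $k_0$-q.c.\ Becker extensions with a common
$k_0=k_0(q)<1$.
\medskip

They showed that $k_*>1/6$, and Gumenyuk \cite[Theorem~1]{Gu} proved that
$k_*\ge1/3$. Our aim is to give a simple proof of the latter result. It also yields
an explicit value of~$k_0$.

\begin{theorem}\label{TH_main}
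Let $q\in(0,1/3)$. Then every $f\in\clS_q$ has a $k_0$-q.c.\ Becker extension, where
$$
k_0:=\sqrt{1-\Big(\frac{1-3q}{1+3q}\Big)^{6}}\;<\;1 .
$$
In particular, $k_*\ge1/3$.
\end{theorem}

As in~\cite{Gu}, we start from the chain that Becker associated with the
Ahlfors\,--\,Weill extension~\cite{AW}. If $f''(0)\ne0$, its elements eventually
acquire a pole, and this is the whole difficulty. The argument in~\cite{Gu}, the only
earlier one known to us, avoids the pole by deforming the domains of the chain. The
Riemann maps of the new domains are not explicit. To control them one needs a
variational formula for the Green function, subharmonic barriers, curvature bounds,
and estimates of conjugate functions.

We do not deform any domains. Instead, we build the Ahlfors\,--\,Weill chain at
another base point $a\in\UD$, for which no pole appears. Brouwer's theorem provides
such a point with $|a|\le3q$. We then move the base point back by automorphisms
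of~$\UD$, which changes the Herglotz function according to an elementary formula.

Both devices have been used before. The point $f(a)$ is a critical point of the
Poincar\'e metric of $f(\UD)$, and the relation of such points to the
Ahlfors\,--\,Weill extension was studied by Chuaqui and Osgood~\cite{CO}.
Renormalization by time-dependent automorphisms was applied to evolution families by
Contreras, D\'iaz-Madrigal, and Gumenyuk \cite[Sect.\,2]{CDG}. What we add is the
observation that this renormalization preserves Becker's condition up to a controlled
change of the constant, and that together the two devices prove
Theorem~\ref{TH_main}.

Sect.\,\ref{S_prelim} contains only classical material, including proofs of the two
lemmas we need. The change of the base point is treated in Sect.\,\ref{S_base}, and
Theorem~\ref{TH_main} is proved in Sect.\,\ref{S_proof}.

\section{Preliminaries}\label{S_prelim}

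\subsection{Loewner chains and Becker extensions}\label{SS_Becker}
We follow the conventions of~\cite{Gu}. A prime denotes the derivative in the complex
variable, and a dot denotes the derivative in~$t$.

\begin{definition}
A \textsl{Loewner chain} is a family $(f_t)_{t\ge0}$ of holomorphic functions
in~$\UD$ such that
\begin{itemize}
\item[LC1:] each $f_t$ is univalent and $f_t(0)=0$;
\item[LC2:] $f_s(\UD)\subset f_t(\UD)$ whenever $s<t$;
\item[LC3:] $t\mapsto f_t'(0)$ is locally absolutely continuous, $f_0'(0)=1$, and
$|f_t'(0)|\to+\infty$ as $t\to+\infty$.
\end{itemize}
Its \textsl{Herglotz function} $p$ is defined, for a.e.\ $t\ge0$, by the
Loewner\,--\,Kufarev equation
\begin{equation}\label{EQ_LK}
\dot f_t(z)=zf_t'(z)\,p(z,t),\qquad z\in\UD.
\end{equation}
\end{definition}

For $k\in[0,1)$, put $U(k):=\{w\in\C:|w-1|\le k|w+1|\}$. This is the closed disk with
diameter $[1/K,K]$, where $K:=(1+k)/(1-k)$.

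\begin{result}[Becker \cite{Be72,Be76}]\label{TH_Becker}
Let $(f_t)$ be a Loewner chain whose Herglotz function satisfies
\begin{equation}\label{EQ_Becker}
p(\UD,t)\subset U(k)\quad\text{for a.e.\ }t\ge0,
\end{equation}
where $k\in[0,1)$. Then each $f_t$ extends continuously to $\overline\UD$, and
setting $F:=f_0$ in~$\UD$ and $F(e^{t+i\theta}):=f_t(e^{i\theta})$ for $t\ge0$,
$\theta\in\mathbb R$, we obtain a $k$-q.c.\ map $F:\C\to\C$.
\end{result}

The map $F$ is called a \textsl{$k$-q.c.\ Becker extension} of~$f_0$. We also recall
the usual criterion for a family to be a Loewner chain.

\begin{result}[{Pommerenke \cite[Theorem~6.2]{Po}}]\label{TH_Pom}
Let $r\in(0,1)$, and let $f_t(z)=e^tz+\ldots$ be holomorphic in $|z|<r$ and locally
absolutely continuous in $t\ge0$, locally uniformly in~$z$. Suppose that
$e^{-t}f_t(z)$ is bounded for $|z|<r$, $t\ge0$. Suppose also that \eqref{EQ_LK} holds
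for $|z|<r$ and a.e.\ $t\ge0$, where $p(z,t)$ is holomorphic in $z\in\UD$, measurable
in~$t$, and has positive real part. Then the functions $f_t$ extend holomorphically
to~$\UD$ and form a Loewner chain.
\end{result}

\begin{definition}
We call a Loewner chain $(f_t)$ \textsl{regular} if $(z,t)\mapsto f_t(z)$ is
$C^\infty$-smooth on $\UD\times[0,+\infty)$ and, for each $t\ge0$, its Herglotz
function $p(\cdot,t)$ extends holomorphically to a neighbourhood of~$\overline\UD$.
\end{definition}

\subsection{Two classical lemmas}
Write $P_f:=f''/f'$ and $S_f:=P_f'-\frac12P_f^2$. The following estimates are
instances of Lehto's Majorant Principle~\cite{Le}; the second one is due to
K\"uhnau~\cite{Ku}.

\begin{lemma}\label{LM_Lehto}
If $f\in\clS_q$, then for all $z\in\UD$,
$$
(1-|z|^2)\,|P_f(z)|\le6q\qquad\text{and}\qquad(1-|z|^2)^2\,|S_f(z)|\le6q .
$$
\end{lemma}

\begin{proof}
With $6$ in place of $6q$, these are the bounds of Bieberbach and Kraus, valid for
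all univalent functions in~$\UD$, see~\cite{Du}. Let $\mu$ be the Beltrami
coefficient of a $q$-q.c.\ extension of $f$ to~$\C$. For $\eta\in\UD$, let
$F_\eta:\C\to\C$ be the q.c.\ map with Beltrami coefficient $\eta\mu/q$ that fixes
$0$ and~$1$. It is univalent in~$\UD$ and depends holomorphically on~$\eta$,
see~\cite{AB}. Moreover, $F_0$ is the identity and $F_q|_\UD$ is a constant multiple
of~$f$. Now apply the Schwarz Lemma to $\eta\mapsto P_{F_\eta}(z)$ and
$\eta\mapsto S_{F_\eta}(z)$ at $\eta=q$.
\end{proof}

The next lemma is Becker's version of the Ahlfors\,--\,Weill construction, see
\cite[Sect.\,4]{Be72} and \cite[Sect.\,5]{Be80}.

\begin{lemma}\label{LM_AW}
Let $k\in[0,1)$, and let $g\in\clS$ satisfy $g''(0)=0$ and
$(1-|z|^2)^2|S_g(z)|\le2k$ in~$\UD$. Then $g=g_0$ for a regular Loewner chain $(g_t)$
satisfying~\eqref{EQ_Becker}.
\end{lemma}

\begin{proof}
Put $v:=(g')^{-1/2}$, with $v(0)=1$, and $u:=gv$. Both functions solve
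$y''+\frac12S_g\,y=0$. Moreover, $u'v-uv'=1$ and $u(0)=v'(0)=0$. Define
$$
g_t(z):=\frac NV,\qquad N:=u(\zeta)+\sigma u'(\zeta),\qquad
V:=v(\zeta)+\sigma v'(\zeta),
$$
where $\zeta:=e^{-t}z$ and $\sigma:=(e^t-e^{-t})z$. Then $g_0=g$. The partial
derivatives of $N/V$ in $\sigma$ and in $\zeta$ are $V^{-2}$ and
$\big(1+\frac12\sigma^2S_g(\zeta)\big)V^{-2}$, respectively. Hence
$$
\dot g_t(z)=\frac{e^tz(1-\omega)}{V^2},\quad
zg_t'(z)=\frac{e^tz(1+\omega)}{V^2},\quad\text{where }
\omega:=\tfrac12z^2(1-e^{-2t})^2S_g(e^{-t}z).
$$
For each $t\ge0$, the function $\omega$ is holomorphic in a neighbourhood of
$\overline\UD$, and $|\omega|\le k$ on~$\overline\UD$. Thus $(g_t)$ satisfies
\eqref{EQ_LK} with $p:=(1-\omega)/(1+\omega)\in U(k)$.

Since $v'(0)=0$ and $|\sigma\zeta|\le|z|^2$, we have $V=1+O(z)$ and $e^{-t}N=O(z)$ as
$z\to0$, uniformly in $t\ge0$. Also $g_t'(0)=e^t$. By Theorem~\ref{TH_Pom}, $(g_t)$
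is a Loewner chain; in particular, $N/V$ has no poles in~$\UD$. As
$Vu'(\zeta)-Nv'(\zeta)=1$, the functions $N$ and $V$ have no common zeros. Therefore
$V\ne0$ on $\UD\times[0,+\infty)$, and the chain is regular.
\end{proof}

\section{Change of the base point in a Loewner chain}\label{S_base}
For $c\in\UD$ and $g\in\clS$, the \textsl{Koebe transform} $\Lambda_cg\in\clS$ is
defined by
$$
\Lambda_cg:=\frac{g\circ\varphi_c-g(c)}{(1-|c|^2)\,g'(c)},\qquad\text{where }
\varphi_c(z):=\frac{z+c}{1+\bar cz}.
$$
Since $\varphi_c^{-1}=\varphi_{-c}$, we have $\Lambda_{-c}\Lambda_cg=g$. The result
of this section does not involve the Schwarzian or any smallness assumption on~$k$.

\begin{proposition}\label{PR_base}
Let $(g_t)$ be a regular Loewner chain whose Herglotz function $p$ satisfies
\eqref{EQ_Becker} for all $t\ge0$, and let $c\in\UD$. Then $\Lambda_cg_0$ has a
$k'$-q.c.\ Becker extension, where
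$$
k':=\sqrt{1-(KB)^{-3}},\qquad K:=\frac{1+k}{1-k},\qquad B:=\frac{1+|c|}{1-|c|}.
$$
\end{proposition}

\begin{proof}
Put $b=b(t):=g_t^{-1}(g_0(c))$. The Schwarz Lemma applied to $g_t^{-1}\circ g_0$
gives $|b|\le|c|$. By the Implicit Function Theorem, $b$ is smooth. Differentiating
$g_t(b)=g_0(c)$ and using~\eqref{EQ_LK}, we get
\begin{equation}\label{EQ_b}
\dot b=-b\,p(b,t).
\end{equation}
Define
$$
f_t:=\frac{g_t\circ\psi_t-g_0(c)}{(1-|c|^2)\,g_0'(c)},\qquad\text{where }
\psi_t:=\varphi_{b(t)}.
$$
This family is smooth, satisfies LC1 and LC2, and starts at $f_0=\Lambda_cg_0$. By
the Chain Rule,
\begin{equation}\label{EQ_ptilde}
\dot f_t(z)=zf_t'(z)\,\tilde p(z,t),\qquad\text{where }
\tilde p(z,t):=\frac{\psi_t(z)\,p(\psi_t(z),t)+\dot\psi_t(z)}{z\,\psi_t'(z)}.
\end{equation}
The numerator vanishes at $z=0$ by~\eqref{EQ_b}. Hence $\tilde p(\cdot,t)$ is
holomorphic in a neighbourhood of~$\overline\UD$, and it suffices to estimate it on
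the unit circle.

Let $|z|=1$. Then $(1+\bar bz)/z=\overline{z+b}$, so that
$$
\frac{\psi_t(z)}{z\psi_t'(z)}=\frac{|z+b|^2}{1-|b|^2}=:\lambda
\qquad\text{and}\qquad
\frac{\dot\psi_t(z)}{\psi_t(z)}=2i\Im\frac{\dot b}{z+b}.
$$
Together with \eqref{EQ_b} and~\eqref{EQ_ptilde}, this gives
\begin{equation}\label{EQ_key}
\tilde p(z,t)=\lambda\left(p(\psi_t(z),t)-i\Im\frac{2b\,p(b,t)}{z+b}\right).
\end{equation}
Since $|b|\le|c|$, we have $1/B\le\lambda\le B$ and $|2b/(z+b)|\le B-1$. Moreover,
$\Re p\ge1/K$ and $|p|\le K$ on~$\overline\UD$. The second term in~\eqref{EQ_key} is
purely imaginary. Therefore
$$
\Re\tilde p\ge\lambda/K\qquad\text{and}\qquad|\tilde p|\le\lambda KB .
$$
As $\lambda KB\ge1$, it follows that
$$
1-\left|\frac{\tilde p-1}{\tilde p+1}\right|^2=\frac{4\Re\tilde p}{|\tilde p+1|^2}
\ge\frac{4\lambda/K}{(2\lambda KB)^2}\ge\frac1{(KB)^3}.
$$
Thus $\tilde p(\cdot,t)$ maps the unit circle into the disk $U(k')$. By the Maximum
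Principle, $\tilde p(\UD,t)\subset U(k')$ for all $t\ge0$.

Finally, \eqref{EQ_ptilde} yields
$\frac{d}{dt}\log|f_t'(0)|=\Re\tilde p(0,t)\ge(1-k')/(1+k')$, so LC3 holds as well.
Hence $(f_t)$ is a Loewner chain with Herglotz function~$\tilde p$, and
Theorem~\ref{TH_Becker} applies.
\end{proof}

\section{Proof of the Main Result}\label{S_proof}
Let $q\in(0,1/3)$ and $f\in\clS_q$. Put $k:=3q<1$ and $K:=(1+k)/(1-k)$.

\STEP1 By Lemma~\ref{LM_Lehto}, the continuous map
$z\mapsto\frac12(1-|z|^2)\overline{P_f(z)}$ sends the closed disk $\{z:|z|\le k\}$
into itself. By Brouwer's theorem, it has a fixed point~$a$ with $|a|\le k$.

\STEP2 The function $g:=\Lambda_af\in\clS$ satisfies
$$
g''(0)=(1-|a|^2)P_f(a)-2\bar a=0 .
$$
Furthermore, $S_g=(S_f\circ\varphi_a)(\varphi_a')^2$, so by Lemma~\ref{LM_Lehto},
$$
(1-|z|^2)^2|S_g(z)|=(1-|\varphi_a(z)|^2)^2\,|S_f(\varphi_a(z))|\le2k,
\qquad z\in\UD .
$$
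By Lemma~\ref{LM_AW}, $g$ is the initial element of a regular Loewner chain whose
Herglotz function takes values in $U(k)$.

\STEP3 Apply Proposition~\ref{PR_base} to this chain with $c:=-a$. Since $|c|\le k$,
we have $B\le K$. Consequently, $f=\Lambda_{-a}g$ has a $k'$-q.c.\ Becker extension
with $k'\le\sqrt{1-K^{-6}}=k_0$. This proves Theorem~\ref{TH_main}.\qed

\begin{remark}
The Herglotz function we obtain need not satisfy $\tilde p(0,t)=1$. If this
normalization is wanted, it can be achieved by rotations and a change of time, at the
cost of replacing $k_0$ with $2k_0/(1+k_0^2)<1$, see \cite[Sect.\,5]{GH}.
\end{remark}

\begin{remark}
We have not tried to optimize~$k_0$. Lemma~\ref{LM_AW} requires $6q<2$, so the
argument does not decide whether $k_*>1/3$.
\end{remark}

\end{document}
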